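\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Waring Problem for Chevalley Groups over Infinite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for all nontrivial words $w_1,w_2$, all infinite fields $F$ and all simply connected Chevalley groups $G$ not of type $A_1$, $B_2$ or $G_2$, every noncentral element of $G(F)$ is the product of a value of $w_1$ and a value of $w_2$.
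\end{abstract}

\maketitle

\section{Introduction}

Waring's problem asks how many $k$th powers are needed to represent every natural number. In its version for groups, the power is replaced by a \emph{word} $w\neq1$ in a free group, and one multiplies elements of the set $w(S)$ of values of $w$ on a group $S$. Shalev \cite{Sh} proved that three values suffice when $S$ is a large finite nonabelian simple group. Larsen, Shalev and Tiep \cite{LST} then obtained $S=w_1(S)w_2(S)$ for any two nontrivial words, once $S$ is large enough. Hui, Larsen and Shalev \cite{HLS} took up the problem for Chevalley groups over infinite fields. They showed that every noncentral element is a product of two word values over the real and $p$-adic fields, and of four over an arbitrary infinite field. Whether two values suffice over every infinite field, for instance over $\Q$, was left open.

Egorchenkova and Gordeev \cite{EgG} lowered four to three outside the types $B_2$ and $G_2$, and to our knowledge this is the best general bound so far. Egorchenkova \cite{Eg} obtained two for certain split semisimple and unipotent elements, under conditions on the type or on the field. Here we settle the question for $\SL_3$ and for all groups of rank at least three, in every characteristic.

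\begin{thm}\label{main}
Let $F$ be an infinite field, and let $G$ be a simply connected Chevalley group over $F$ whose root system is irreducible and not of type $A_1$, $B_2$ or $G_2$. For all nontrivial words $w_1$ and $w_2$, every noncentral element of $G(F)$ lies in $w_1(G(F))\,w_2(G(F))$.
\end{thm}

Hence $S=w_1(S)w_2(S)$ for the simple group $S=G(F)/Z(G(F))$, just as in the finite case. One value is not enough, and central elements have to be excluded; see Remark \ref{sharp}. We do not settle the types $A_1$, $B_2=C_2$ and $G_2$. Remark \ref{small} shows where the argument stops for them.

We now outline the proof. Its starting point is the method of Kishore and Singh \cite{KS} for writing a matrix over a large finite field as a sum of two $k$th powers. A matrix with distinct eigenvalues can be recognized as a power from its characteristic polynomial alone. In \cite[Proposition 4.1]{KS} the two summands are taken close to companion form, and their characteristic polynomials are forced by solving linear equations for a few rows and columns. The polynomials used there split over the ground field, and they are supplied by Weil's estimates.

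Word values with distinct eigenvalues can be recognized in the same way. But for a general word and field, all we know is that their characteristic polynomials are Zariski dense, by a theorem of Borel. We cannot assume that they split. We therefore need the following factorization theorem, which does not involve words.

\begin{thm}\label{factor}
Let $F$ be an infinite field, let $n\geq3$, and let $g\in\SL_n(F)$ be nonscalar. Let $\cP_n$ be the affine space of monic polynomials of degree $n$ with constant term $(-1)^n$. There is a nonempty Zariski open set $\Omega\subset\cP_n\times\cP_n$ such that, for every $(p,q)\in\Omega(F)$, we have $g=ab^{-1}$ for some $a,b\in\SL_n(F)$ with characteristic polynomials $p$ and $q$.
\end{thm}

For split polynomials this follows from Sourour's theorem \cite{So}, which was extended by Lev \cite{Le} and by B\"unger and Nielsen \cite{BN}. The versions known to us require one of the factors to have an eigenvalue in $F$.

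To prove Theorem \ref{factor} we take both $g$ and $a$ in Hessenberg form. The two characteristic polynomials are then affine functions of $2n-2$ entries in the first two rows of $a$. This gives a linear system of full rank with exactly one equation too many. In most cases a suitable choice of the subdiagonal lets us solve the extra equation for one more entry. In two cases, of sizes $3$ and $4$, it asks instead for two rational points on one member of a pencil of plane curves, and we find these by a tangent construction. To pass from $\SL_n$ to $G$ we use the Gauss decomposition of Ellers and Gordeev, as in \cite{HLS}, but with a Levi subgroup of type $A$ in place of the split torus.

After fixing notation in \S\ref{notation}, we reduce Theorem \ref{main} to a question on matrices in \S\ref{reduction}. Matrices with a reducible quadratic minimal polynomial are treated directly in \S\ref{split}, and all the others in \S\ref{caseI} and \S\ref{caseII}. The two theorems are deduced in \S\ref{result}. The tangent construction and the rank of the linear system are in the appendices.

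\section{Notation}\label{notation}

Throughout, $F$ is an infinite field, and open means Zariski open. We often use the following \emph{lifting property}. If $\mathcal O\subset\A^r\times\A^s$ is open, then its projection to $\A^r$ is open, and every $F$-point of the projection lifts to an $F$-point of $\mathcal O$. Indeed, the fibre is a nonempty open subset of an affine space.

The \emph{height} of the matrix position $(i,j)$ is $j-i$. A matrix is \emph{Hessenberg} if its entries of height less than $-1$ vanish. Companion matrices are written with $1$'s on the subdiagonal and the coefficients in the last column, so a direct sum of them is Hessenberg. Given $g\in\SL_n(F)$, we put
$$
p_a(x)=\det(xI-a),\qquad q_a(x)=\det(xg-a).
$$
These are the characteristic polynomials of $a$ and of $b=g^{-1}a$.

\begin{defn}
Let $n\geq2$. A matrix $g\in\SL_n(F)$ is \emph{flexible} if there is a nonempty open set $\Omega\subset\cP_n\times\cP_n$ such that every element of $\Omega(F)$ equals $(p_a,q_a)$ for some $a\in\SL_n(F)$.
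\end{defn}

Flexibility depends only on the similarity class of $g$. Theorem \ref{factor} says that nonscalar matrices are flexible when $n\geq3$.

We regard $G$ as a split, simply connected algebraic group over $F$. Let $T$ be a split maximal torus, $\Phi$ the root system, $\Delta$ a set of simple roots, $x_\gamma$ the root homomorphisms, and $U^+,U^-$ the two maximal unipotent subgroups. Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in \cite{Bou}. For $J\subset\Delta$, let $L_J$ be the standard Levi subgroup and $H_J$ its derived group, which is simply connected. Let $V_J^\pm\subset U^\pm$ be the unipotent radicals of the two corresponding parabolic subgroups.

\section{Reducing the Problem}\label{reduction}

We need two known theorems.

\begin{thm}[Borel \cite{Bo}]\label{borel}
For a nontrivial word $w$ in $d$ letters, the word map $\SL_n^d\to\SL_n$ is dominant.
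\end{thm}

Since $\SL_n(F)$ is dense in $\SL_n$, the characteristic polynomials of the elements of $w(\SL_n(F))$ are therefore dense in $\cP_n$.

\begin{thm}[Ellers--Gordeev \cite{EG}; see also \cite{CEG}]\label{gauss}
Let $g\in G(F)$ be noncentral and let $h\in T(F)$. Then $g$ is conjugate in $G(F)$ to an element of $U^-(F)\,h\,U^+(F)$.
\end{thm}

Call $J\subset\Delta$ \emph{admissible} if all its connected components have type $A$, and no root in $\Phi$ is orthogonal to all of $J$. In that case $H_J=\SL_{n_1}\times\cdots\times\SL_{n_s}$ with all $n_i\geq2$, and no root is trivial on the diagonal torus $T_J=T\cap H_J$.

\begin{prop}\label{levi}
Let $J$ be admissible. Suppose that $g=v^-lv^+$, where $v^\pm\in V_J^\pm(F)$, $l=(l_1,\ldots,l_s)\in H_J(F)$, and every $l_i$ is flexible. Then $g\in w_1(G(F))\,w_2(G(F))$ for all nontrivial words $w_1,w_2$.
\end{prop}

\begin{proof}
The function $\prod_{\gamma\in\Phi}(1-\gamma(t))$ on $T_J$ is nonzero and invariant under the Weyl group of $H_J$. Hence it is a nonzero polynomial $\delta$ in the coefficients of the characteristic polynomials of the components of $t$. Let $\Omega_i$ be the open set given by the flexibility of $l_i$. By Theorem \ref{borel} we can choose $(p_i,q_i)\in\Omega_i(F)$ such that $p_i$ and $q_i$ are the characteristic polynomials of a value of $w_1$ and of a value of $w_2^{-1}$ on $\SL_{n_i}(F)$, and such that
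$$
\delta(p_1,\ldots,p_s)\,\delta(q_1,\ldots,q_s)\neq0 .
$$
In particular all $p_i$ and $q_i$ have distinct roots.

Write $l_i=a_ib_i^{-1}$, where $a_i$ and $b_i$ have characteristic polynomials $p_i$ and $q_i$. Matrices with the same separable characteristic polynomial are conjugate under $\GL_{n_i}(F)$, and such a conjugation preserves the values of any word on $\SL_{n_i}(F)$. So, putting $a=(a_i)$ and $b=(b_i)$, we get $a\in w_1(H_J(F))$ and $b^{-1}\in w_2(H_J(F))$. Since $g=(v^-a)(b^{-1}v^+)$, it remains to show that these two factors are conjugate in $G(F)$ to $a$ and $b^{-1}$.

Filter $V_J^-$ according to the sum of the coefficients of the simple roots outside $J$. This is a central series whose quotients are vector spaces with a linear action of $L_J$. Over the algebraic closure, $a$ is conjugate in $H_J$ to some $t\in T_J$. Its eigenvalues on the quotients are among the numbers $\gamma(t)$, none of which is $1$. Thus $a-1$ is invertible on each quotient. By induction along the series, every element of $V_J^-(F)a$ is conjugate to $a$ under $V_J^-(F)$. The same argument applies to $b^{-1}V_J^+(F)$.
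\end{proof}

Next we bring a noncentral element into the shape $v^-lv^+$. A factor $\SL_2$ needs extra care, because Theorem \ref{factor} does not apply to it.

\begin{lem}\label{shape}
Let $J$ be admissible and let $g\in G(F)$ be noncentral. Then $g$ is conjugate to $v^-lv^+$, where $v^\pm\in V_J^\pm(F)$ and all components of $l\in H_J(F)$ are nonscalar.

Suppose also that $\{\alpha\}$ is a component of $J$, and that $\{\alpha,\beta\}$ has type $A_2$ for some $\beta\in\Delta$. Then we may further arrange that the component of $l$ belonging to $\alpha$ has its eigenvalues in $F$.
\end{lem}

\begin{proof}
Choose $h\in T_J(F)$ with nonscalar components. By Theorem \ref{gauss} we may assume that $g=u^-hu^+$ with $u^\pm\in U^\pm(F)$. Write $u^-=v^-u_J^-$ and $u^+=u_J^+v^+$ with $u_J^\pm\in H_J(F)\cap U^\pm(F)$, and put $l=u_J^-hu_J^+$. A factorization into lower unitriangular, diagonal and upper unitriangular matrices is unique, so the components of $l$ are nonscalar.

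For the second assertion we change $u^\pm$ and keep $h$. Let $J'=\{\alpha,\beta\}$, and identify $H_{J'}$ with $\SL_3$ so that $\alpha$ corresponds to the position $(1,2)$. Since $G$ is simply connected, the fundamental weight belonging to $\alpha$ is a character of $T$. So the standard representation extends to $\rho\colon L_{J'}\to\GL_3$, with $\rho(h)=\diag(d_1,d_2,d_3)$, say. As above, $g\in V_{J'}^-(F)\,m\,V_{J'}^+(F)$, where $m\in hH_{J'}(F)$ and the leading principal minors of $\rho(m)$ are $d_1$, $d_1d_2$, $d_1d_2d_3$.

We claim that some $\SL_3(F)$-conjugate of $\rho(m)$ has the same leading principal minors, and has an upper left $2\times2$ block with eigenvalues in $F$. If $\rho(m)$ is not cyclic, then $\rho(m)-\lambda I$ has rank at most one for some $\lambda\in F$, and $\lambda$ is already an eigenvalue of the block. Suppose that $\rho(m)$ is cyclic. The cyclic matrix
$$
\begin{bmatrix} d_1&0&c_1\\ 1&d_2&c_2\\ 0&1&c_3\end{bmatrix}
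$$
has characteristic polynomial $(x-c_3)(x-d_1)(x-d_2)-c_2(x-d_1)-c_1$. It is therefore similar to $\rho(m)$ for suitable $c_i\in F$. A further conjugation by a diagonal matrix makes the conjugating matrix have determinant $1$. This proves the claim.

The group $H_{J'}$ normalizes $V_{J'}^\pm$, and $\rho$ is injective on the coset $hH_{J'}$. So after the corresponding conjugation we again have $g=u^-hu^+$. Let $x_{-\alpha}(\sigma)$ and $x_\alpha(\sigma')$ be the components of the new $u^-$ and $u^+$ at $\mp\alpha$. The block in the claim is then the upper left block of $\rho(x_{-\alpha}(\sigma)\,h\,x_\alpha(\sigma'))$. Write $h=\alpha^\vee(t)h'$, where $h'$ lies in the other factors of $H_J$. Since $\alpha(h')=1$, this block is a multiple, by a scalar in $F^\times$, of the component $x_{-\alpha}(\sigma)\alpha^\vee(t)x_\alpha(\sigma')$ of $l$.
\end{proof}

What remains is to find flexible matrices. We begin with the easiest ones.

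\section{Split Quadratic Case}\label{split}

\begin{prop}\label{quadratic}
Let $n\geq2$, and let $g\in\SL_n(F)$ have minimal polynomial $(x-\lambda)(x-\mu)$ with $\lambda,\mu\in F$. Then $g$ is flexible.
\end{prop}

\begin{proof}
Let $k$ be the rank of $g-\mu I$. Whether or not $\lambda=\mu$, the matrix $g$ is similar to
$$
g_X=\begin{bmatrix}\lambda I_k&X\\0&\mu I_{n-k}\end{bmatrix}
$$
for every $k\times(n-k)$ matrix $X$ of maximal rank. For $q\in\cP_n$ let $C_q$ be its companion matrix, and put $a=g_XC_q$. Then $\det(xg_X-a)=q(x)$. For $j<n$, column $j$ of $a$ is column $j+1$ of $g_X$. So $a$ is Hessenberg, and each subdiagonal entry is $\lambda$ or $\mu$. We measure the heights of the entries of $X$ inside $g_X$. The entry $a_{in}$ involves only entries of $X$ of height at most $n-i$.

In the expansion of a Hessenberg determinant, every cycle that contributes is supported on an interval. Hence the coefficient of $x^{n-r}$ in $p_a$ involves only entries of $a$ of height at most $r-1$. An entry $a_{ij}$ of height exactly $r-1$ occurs only in the term $\pm a_{ij}a_{i+1,i}\cdots a_{j,j-1}$. So for $1\leq r\leq n-1$ this coefficient is the sum of two parts. One is a linear combination, with nonzero constant coefficients, of the entries of $X$ of height $r$. The other is a polynomial in $q$ and the entries of $X$ of smaller height.

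Select one entry of $X$ of each height $1,\ldots,n-1$, and let $X'$ be the list of the remaining entries. Solving for the selected entries in turn, we see that $(X,q)\mapsto(p_a,q,X')$ is an isomorphism of affine spaces over $F$. Now apply the lifting property to the open set on which $X$ has maximal rank.
\end{proof}

\section{Hessenberg Case - I}\label{caseI}

In this section and the next, $n\geq3$, and $g$ is a nonscalar matrix in rational canonical form with the largest block first. Thus $g$ is Hessenberg and $g_{21}=1$. We look for $a$ among Hessenberg matrices too. We call the $2n-2$ entries $a_{ij}$ with $i\leq2\leq j$ \emph{inner}, and the other entries of height at least $-1$ \emph{outer}. For $n=4$ the inner entries are the stars in
$$
a=\begin{bmatrix} a_{11}&*&*&*\\ a_{21}&*&*&*\\ 0&a_{32}&a_{33}&a_{34}\\ 0&0&a_{43}&a_{44}\end{bmatrix}.
$$
Expansion along the first column shows that, for fixed outer entries, $\det(xI+yg-a)$ is an affine function of the inner entries. In particular so is $(p_a,q_a)$, and by Lemma \ref{rank} this last affine map is generically injective. Pairs of monic polynomials of degree $n$ with equal constant terms form a space of dimension $2n-1$. So we must find one more unknown among the outer entries.

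\begin{prop}\label{general}
The matrix $g$ is flexible in each of the following cases:
\begin{enumerate}[(a)]
\item $n\geq4$, and the minimal polynomial of $g$ has degree at least $3$;
\item $n\geq6$, and the minimal polynomial of $g$ is irreducible of degree $2$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $k=2$ in case (a) and $k=3$ in case (b). In both cases $g_{21}=g_{k+1,k}=1$. Let $Y$ be the variety of Hessenberg matrices $a$ with nonzero subdiagonal entries such that $\det a=1$ and $a_{21}=a_{k+1,k}$. Write $t$ for this common entry. The equation $\det a=1$ determines the inner entry $a_{1n}$ in terms of the other entries. So $Y$ is an open subset of an affine space, with $2n-3$ inner coordinates and, say, $m$ outer coordinates.

Put $\xi=a_{k+1,n}$. Let $K$ be the subfield of $F(Y)$ generated over $F$ by the coefficients of $p_a$ and $q_a$ and by the $m-1$ outer coordinates other than $\xi$. We show that $K=F(Y)$.

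The matrix $tg-a$ is block upper triangular, with diagonal blocks of sizes $1$, $k-1$ and $n-k$. Their determinants $D_1,D_2,D_3$ are nonzero elements of $F(Y)$, and
\begin{equation}\label{product}
q_a(t)=D_1D_2D_3 .
\end{equation}
Clearly $D_1=tg_{11}-a_{11}\in K$. Since $\xi$ is not a diagonal entry and $\tr a\in K$, we have $a_{22}\in K$. In case (a) this gives $D_2=tg_{22}-a_{22}\in K$.

In case (b), $g$ is a direct sum of $2\times2$ blocks, and $\xi$ has height at least $2$. The element $\tr(g^{-1}a)$ of $K$ involves only the $2\times2$ diagonal blocks of $a$, and the coefficient of $a_{12}$ in it is $(g^{-1})_{21}\neq0$. Hence $a_{12}\in K$. The coefficient of $x^{n-2}$ in $p_a$ is
$$
\sum_{i<j}a_{ii}a_{jj}-\sum_i a_{i,i+1}a_{i+1,i},
$$
and so $a_{23}\in K$. The only inner entries in $D_2$ are $a_{22}$ and $a_{23}$. Thus $D_2\in K$ in this case as well.

By \eqref{product}, $D_3\in K$. Now $D_3$ is a polynomial of degree one in $\xi$ with coefficients in $K$, its leading coefficient being
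$$
\pm\prod_{j=k+1}^{n-1}(tg_{j+1,j}-a_{j+1,j})\neq0 .
$$
Therefore $\xi\in K$, and $K$ contains all outer entries. By Lemma \ref{rank} the inner entries are the unique solution of a linear system over $K$. Hence $K=F(Y)$.

We have generated $F(Y)$ by $(2n-2)+(m-1)=\dim Y$ functions. They define a birational map $Y\to\cP_n\times\cP_n\times\A^{m-1}$ over $F$. The lifting property, applied to an open set on which the inverse is defined, shows that $g$ is flexible.
\end{proof}

\section{Hessenberg Case - II}\label{caseII}

Two cases are left in which the matrix is too small to contain a suitable entry $\xi$.

\begin{prop}\label{special}
The matrix $g$ is flexible if $n=3$ and $g$ is cyclic, or if $n=4$ and the minimal polynomial of $g$ is irreducible of degree $2$.
\end{prop}

\begin{proof}
In both cases $g_{21}=g_{n,n-1}=1$. For $n=4$ we have $g=C\oplus C$, and we put $N=\det(xI_2+yC)$. Let $E_d$ be the space of polynomials in $x,y$ of degree at most $d$. Define an affine space $\Lambda$ of dimension $2n$ by
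\begin{equation}\label{Lambda}
\Lambda=\begin{cases}\det(xI+yg)+E_2 & \text{if } n=3,\\ N^2+\langle xN,\,yN\rangle+E_2 & \text{if } n=4.\end{cases}
\end{equation}
For Hessenberg $a$ let $f_a=\det(xI+yg-a)$, so that $f_a(x,0)=p_a(x)$ and $f_a(0,y)=q_a(y)$. Then $f_a\in\Lambda$. For $n=4$ this holds because $N$ divides the adjugate of $xI+yg$.

The first column and the last row of $xI+yg-a$ vanish, respectively, at the points
$$
P=(a_{11}-g_{11}a_{21},\ a_{21}),\qquad P'=(a_{nn}-g_{nn}a_{n,n-1},\ a_{n,n-1}).
$$
So $f_a(P)=f_a(P')=0$. The pair $(P,P')$ is a surjective linear function of the outer entries. By Lemma \ref{rank} and the lifting property, there is a nonempty open set $\cW\subset\A^2\times\A^2$ with the following property: each $(P,P')\in\cW(F)$ comes from outer entries in $F$ for which the affine map from the inner entries to $f_a$ is injective. We may assume that $P\neq P'$ on $\cW$.

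For such a pair, the elements of $\Lambda$ vanishing at $P$ and $P'$ form an affine space of dimension $2n-2$. This is also the number of inner entries. Consequently every $f\in\Lambda(F)$ vanishing at $P$ and $P'$ equals $f_a$ for some matrix $a$ over $F$. By Proposition \ref{pencil}, for every $F$-point $(p,q)$ of a nonempty open subset of $\cP_n\times\cP_n$, there are such $f$, $P$ and $P'$ with $f(x,0)=p(x)$ and $f(0,y)=q(y)$. Then $(p_a,q_a)=(p,q)$, and the constant term gives $\det a=1$.
\end{proof}

\section{Main Result}\label{result}

We first collect the results on matrices, and then choose a Levi subgroup for each type.

\begin{proof}[Proof of Theorem \ref{factor}]
If the minimal polynomial of $g$ has degree at least $3$, use Proposition \ref{special} for $n=3$ and Proposition \ref{general}(a) for $n\geq4$. If it is a reducible quadratic, use Proposition \ref{quadratic}. If it is an irreducible quadratic, then $n$ is even. Use Proposition \ref{special} for $n=4$ and Proposition \ref{general}(b) for $n\geq6$.
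\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sets of word values are closed under conjugation. So by Proposition \ref{levi} it is enough to find an admissible $J$ for which Lemma \ref{shape} yields flexible components. Note that a root orthogonal to $\Delta\setminus\{\alpha_i\}$ is a multiple of $\omega_i$. Up to sign it is dominant, so it is the highest root or the highest short root. We read these roots from the tables in \cite{Bou}.

\medskip
\noindent\textbf{(Case $A_r$, $r\geq2$):} Take $J=\Delta$ and apply Theorem \ref{factor}.

\medskip
\noindent\textbf{(Case $B_r$, $C_r$ with $r\geq3$, and $D_r$ with $r\geq4$):} The dominant roots are multiples of $\omega_1$ or $\omega_2$. So $J=\Delta\setminus\{\alpha_r\}$ is admissible. Here $H_J=\SL_r$, and Theorem \ref{factor} applies.

\medskip
\noindent\textbf{(Case $E_7$, $E_8$):} The highest root is $\omega_1$ and $\omega_8$ respectively. So $J=\Delta\setminus\{\alpha_2\}$ is admissible. Here $H_J$ is $\SL_7$ or $\SL_8$, and Theorem \ref{factor} applies.

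\medskip
\noindent\textbf{(Case $E_6$, $F_4$):} The dominant roots are $\omega_2$ for $E_6$, and $\omega_1,\omega_4$ for $F_4$. Put $\beta=\alpha_3$ for $E_6$ and $\beta=\alpha_2$ for $F_4$. Then $J=\Delta\setminus\{\beta\}$ is admissible, and $H_J$ is $\SL_2\times\SL_5$ or $\SL_2\times\SL_3$. The factor $\SL_2$ belongs to $\alpha_1$, and $\{\alpha_1,\beta\}$ has type $A_2$. By Lemma \ref{shape} we may assume that both components of $l$ are nonscalar and that the first has its eigenvalues in $F$. The first is flexible by Proposition \ref{quadratic}, and the second by Theorem \ref{factor}.
\end{proof}

\begin{cor}\label{cor}
Let $G$ and $F$ be as in Theorem \ref{main}, and let $S=G(F)/Z(G(F))$. For all nontrivial words $w_1,w_2,w_3$,
$$
S=w_1(S)\,w_2(S)\qquad\text{and}\qquad G(F)=w_1(G(F))\,w_2(G(F))\,w_3(G(F)).
$$
\end{cor}

\begin{proof}
The identity is a value of every word, so only central elements $g$ in the second equality need an argument. Theorem \ref{main} implies that $w_3$ has a noncentral value $c$. Apply the theorem to $gc^{-1}$.
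\end{proof}

\begin{rem}\label{sharp}
Neither number of factors in Corollary \ref{cor} can be lowered in general. The matrix $\diag(2,3,1/6)$ is not a square in the simple group $\SL_3(\Q)$. For $n\equiv2\pmod4$, the matrix $-I$ is not a product of two eighth powers in $\SL_n(\Q)$. Central obstructions of this kind are known for finite groups \cite{LST2}.

To see the latter claim, suppose that $A^8B^8=-I$. Both $A$ and $B$ commute with $A^8$, so they preserve its primary components. Choose a component of dimension not divisible by $4$, let $\lambda$ be an eigenvalue of $A^8$ on it, and put $K=\Q(\lambda)$. On this component $A$ and $B$ have eigenvalues $\mu$ and $\nu$, of degrees over $\Q$ not divisible by $4$, with $\mu^8=\lambda$ and $\nu^8=-\lambda^{-1}$. Their degrees over $K$ are powers of $2$. These degrees are thus at most $2$, and they equal $1$ if $[K:\Q]$ is even. So $8$ does not divide $[K(\mu,\nu):\Q]$. But $\mu\nu$ is a primitive $16$th root of unity, a contradiction.
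\end{rem}

\begin{rem}\label{small}
The root systems $B_2$ and $G_2$ have no admissible subset, since each of their roots is orthogonal to another root. For $A_1$ the obstacle is that Theorem \ref{factor} fails when $n=2$. If $g$ is the rotation through a right angle and $a\in\SL_2(\Q)$, then
$$
(\tr a)^2+(\tr g^{-1}a)^2=(a_{11}-a_{22})^2+(a_{12}+a_{21})^2+4\geq4 ,
$$
so a dense set of pairs $(p,q)$ is missed. This does not give a counterexample for words.
\end{rem}

\appendix

\section{Rational Points on a Pencil of Curves}\label{points}

The elements of the space $\Lambda$ in \eqref{Lambda} with given restrictions to the two axes form a pencil. We need a member with two rational points in general position. One point can be imposed freely. The second comes from the classical tangent construction when $n=3$, and from an osculating conic when $n=4$.

\begin{prop}\label{pencil}
Let $n\in\{3,4\}$, and let $\cW\subset\A^2\times\A^2$ be a nonempty open set. There is a nonempty open set $\Omega\subset\cP_n\times\cP_n$ such that, for every $(p,q)\in\Omega(F)$, there are $f\in\Lambda(F)$ and $(P,P')\in\cW(F)$ with
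$$
f(x,0)=p(x),\qquad f(0,y)=q(y),\qquad f(P)=f(P')=0 .
$$
\end{prop}

\begin{proof}
Two elements of $\Lambda$ agree on both axes exactly when they differ by a scalar multiple of $xy$. Comparing dimensions, every $(p,q)\in\cP_n\times\cP_n$ occurs as a pair of restrictions. Let $Z$ be the variety of pairs $(f,P)$ such that $f\in\Lambda$, $f(0,0)=(-1)^n$, $f(P)=0$, and $P$ lies on neither axis. Restriction to the axes then gives an isomorphism over $F$,
$$
Z\cong\cP_n\times\cP_n\times(\A^1\setminus\{0\})^2 .
$$
By the lifting property, it suffices to construct a rational map $\psi\colon Z\dashrightarrow\A^2$ over $F$ such that $f(\psi(f,P))=0$ and $(P,\psi(f,P))\in\cW$ on a nonempty open set.

\medskip
\noindent\emph{Definition of $\psi$.} Put $\mathcal E=E_1$ if $n=3$, and $\mathcal E=E_1+\langle N\rangle$ if $n=4$. Thus $\dim\mathcal E=n$. Call $\eta\in\mathcal E$ \emph{good} in the following cases.
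\begin{itemize}
\item For $n=3$: it defines a line whose point at infinity is not a zero of the form $\det(xI+yg)$.
\item For $n=4$: it has degree $2$ and defines a smooth projective conic.
\end{itemize}
This is an open condition. It is nonempty, also for $n=4$: over $\overline F$ we have $N=uv$ or $N=u^2$ in suitable linear coordinates, and we can take $uv-1$ or $u^2+v-1$. A good $\eta$ defines a smooth projective curve $\Gamma$ of degree $n-2$.

Modulo $\eta$, each $f\in\Lambda$ is a polynomial of degree $3$ if $n=3$. It is a polynomial of degree at most $2$ if $n=4$, since $N$ is then congruent to an element of $E_1$. Homogenizing in these degrees, we see that $f$ cuts out a divisor of degree $n$ on $\Gamma$, unless it vanishes on $\Gamma$.

Let $(f,P)\in Z$ with $df(P)\neq0$. Ask that $\eta\in\mathcal E$ vanish to order at least $n-1$ at $P$ along the curve $f=0$. These are $n-1$ linear conditions, whose coefficients are locally regular functions of $(f,P)$. Let $Z_0\subset Z$ be the open set where $df(P)\neq0$, the conditions are independent, their solution $\eta$ is good, and $f$ does not vanish on $\Gamma$. The order of contact of two smooth curves is symmetric. So on $Z_0$ the divisor of $f$ on $\Gamma$ has the form
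$$
(n-1)P+\psi(f,P).
$$
The residual point is a relative divisor of degree one in a smooth family of curves over $Z_0$. Hence $\psi\colon Z_0\to\mathbb P^2$ is a morphism defined over $F$. It remains to exhibit one $\overline F$-point of $Z_0$ with $(P,\psi(f,P))\in\cW$.

\medskip
\noindent\emph{An example.} The triples $(\eta,P,P')$ with $\eta\in\mathcal E$, $P\neq P'$ and $\eta(P)=\eta(P')=0$ form a vector bundle over the pairs of distinct points. This variety is irreducible. So over $\overline F$ we can choose a triple for which $\eta$ is good, $\eta(0,0)\neq0$, $(P,P')\in\cW$, and $P$ lies on neither axis.

Some $f_0\in\Lambda$ cuts out $(n-1)P+P'$ on $\Gamma$. For $n=3$, the restrictions of $\Lambda$ to the line are all the cubics with a fixed nonzero leading coefficient. For $n=4$, every effective divisor of degree $4$ on a smooth conic is cut out by some $e\in E_2$. We then scale $\eta$ so that $\eta\in N+E_1$, and take $f_0=\eta^2+e$.

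Now let $f=f_0+\eta e_1$ with $e_1\in E_1$, so that $f\in\Lambda$. The values of $e_1$ at the origin and at $P$ can be chosen independently. We choose them so that $f(0,0)=(-1)^n$ and $df(P)\neq0$.

Let $\mathfrak m$ be the maximal ideal of $P$. The ideal $(f)+\mathfrak m^{n-1}$ is contained in $(\eta)+\mathfrak m^{n-1}$, and both have colength $n-1$, so they are equal. The solutions of our linear conditions are therefore the elements of $\mathcal E$ that vanish to order at least $n-1$ at $P$ along $\Gamma$. Such an element is congruent modulo $\eta$ to an element of $E_1$. Since $n-1>\deg\Gamma$, it vanishes on $\Gamma$ and is a multiple of $\eta$. Thus $(f,P)\in Z_0$ and $\psi(f,P)=P'$.
\end{proof}

\section{A Rank Computation}\label{computation}

\begin{lem}\label{rank}
Let $n\geq3$, and let $g\in\SL_n(F)$ be Hessenberg with $g_{21}\neq0$. Fix the outer entries of a Hessenberg matrix $a$ in a field $K\supset F$. Assume that the subdiagonal entries are nonzero, and that $a_{11},a_{33},a_{44},\ldots,a_{nn}$ are algebraically independent over the field generated by $F$ and the other outer entries. Then the affine map sending the inner entries to $(p_a,q_a)$ is injective. In particular, it is injective for all outer entries in a nonempty open set.
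\end{lem}

\begin{proof}
Delete the first column and the first two rows of $xg-a$. Put a row $r\in K^{n-1}$ on top, and let $S(r)$ be the determinant of the resulting square matrix. Define $R(r)$ in the same way from $xI-a$. We first show that $R$ and $S$ are isomorphisms onto the space of polynomials of degree at most $n-2$. The argument for $S$ does not use $g_{21}\neq0$, so it also covers $R$.

Pass to the homogeneous matrix $xg-za$. Let $\ell_j=xg_{j+1,j}-za_{j+1,j}$, which is a nonzero linear form. Let $B_j$ be the principal minor on the indices $j+1,\ldots,n$, with $B_n=1$. Up to sign, the cofactors of the top row are
\begin{equation}\label{cofactors}
\ell_2\ell_3\cdots\ell_{j-1}B_j\qquad(2\leq j\leq n).
\end{equation}
We claim that $\ell_j$ does not divide $B_j$ for $2\leq j<n$. If $g_{j+1,j}=0$, then $\ell_j$ is a multiple of $z$. In that case $g$ is block triangular, and $B_j(1,0)$ is the determinant of one of its diagonal blocks, so it is nonzero. If $g_{j+1,j}\neq0$, evaluate $B_j$ at the zero of $\ell_j$ with $z=1$. The result is a polynomial in $a_{j+1,j+1},\ldots,a_{nn}$ in which their product has coefficient $\pm1$, so it is nonzero by hypothesis. This proves the claim. Considering the smallest $j$ that occurs in a linear relation, we conclude that the forms \eqref{cofactors} are linearly independent.

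Let $r_1$ and $r_2$ be the inner parts of the first two rows of $a$. Expanding along the first column, the linear parts of $p_a$ and $q_a$ are
$$
-(x-a_{11})R(r_2)-a_{21}R(r_1)\quad\text{and}\quad-(g_{11}x-a_{11})S(r_2)+(g_{21}x-a_{21})S(r_1).
$$
Suppose that both vanish. Put $\varphi=R(r_2)$ and $\Theta=SR^{-1}$. The first equation gives $a_{21}R(r_1)=-(x-a_{11})\varphi$, so $\deg\varphi\leq n-3$. Substituting in the second gives
$$
a_{21}g_{11}\,x\,\Theta(\varphi)+(g_{21}x-a_{21})\,\Theta(x\varphi)=a_{11}\,g_{21}\,x\,\Theta(\varphi).
$$
This has the form $(M_0-a_{11}M_1)\varphi=0$, where the linear maps $M_0$ and $M_1$ do not involve $a_{11}$. The map $M_1\colon\varphi\mapsto g_{21}x\,\Theta(\varphi)$ is injective. A nonzero maximal minor of $M_1$ is, up to sign, the leading coefficient in $a_{11}$ of the corresponding minor of $M_0-a_{11}M_1$. Since $a_{11}$ is transcendental over the field generated by $F$ and the other outer entries, $M_0-a_{11}M_1$ is injective. Hence $\varphi=0$, and so $r_1=r_2=0$.

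The last assertion follows because injectivity is an open condition on the outer entries, and we have just proved it at the generic point.
\end{proof}

\begin{thebibliography}{LST2}

\bibitem[Bo]{Bo} A. Borel: On free subgroups of semi-simple groups, Enseign. Math. (2) 29 (1983), 151--164.

\bibitem[Bou]{Bou} N. Bourbaki: Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6, Hermann, Paris, 1968.

\bibitem[BN]{BN} F. B\"unger, K. Nielsen: A matrix-decomposition theorem for $\GL_n(K)$, Linear Algebra Appl. 298 (1999), 39--50.

\bibitem[CEG]{CEG} V. Chernousov, E. W. Ellers, N. Gordeev: Gauss decomposition with prescribed semisimple part: short proof, J. Algebra 229 (2000), 314--332.

\bibitem[Eg]{Eg} E. A. Egorchenkova: Word maps of Chevalley groups over infinite fields, J. Math. Sci. 247 (2020), 571--582.

\bibitem[EgG]{EgG} E. Egorchenkova, N. Gordeev: Products of three word maps on simple algebraic groups, Arch. Math. 112 (2019), 113--122.

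\bibitem[EG]{EG} E. W. Ellers, N. Gordeev: Gauss decomposition with prescribed semisimple part in classical Chevalley groups, Comm. Algebra 22 (1994), 5935--5950; II: exceptional cases, Comm. Algebra 23 (1995), 3085--3098.

\bibitem[HLS]{HLS} C. Y. Hui, M. Larsen, A. Shalev: The Waring problem for Lie groups and Chevalley groups, Israel J. Math. 210 (2015), 81--100.

\bibitem[KS]{KS} K. Kishore, A. Singh: Matrix Waring problem II, Israel J. Math. 267 (2025), 301--320; arXiv:2205.04710.

\bibitem[LST]{LST} M. Larsen, A. Shalev, P. H. Tiep: The Waring problem for finite simple groups, Ann. of Math. (2) 174 (2011), 1885--1950.

\bibitem[LST2]{LST2} M. Larsen, A. Shalev, P. H. Tiep: Waring problem for finite quasisimple groups, Int. Math. Res. Not. (2013), no. 10, 2323--2348.

\bibitem[Le]{Le} A. Lev: Products of cyclic similarity classes in the groups $\GL_n(F)$, Linear Algebra Appl. 202 (1994), 235--266.

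\bibitem[Sh]{Sh} A. Shalev: Word maps, conjugacy classes, and a noncommutative Waring-type theorem, Ann. of Math. (2) 170 (2009), 1383--1416.

\bibitem[So]{So} A. R. Sourour: A factorization theorem for matrices, Linear and Multilinear Algebra 19 (1986), 141--147.

\end{thebibliography}

\end{document}
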